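\documentclass[letterpaper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sQ}{\mathscr{Q}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
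\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Queue Vertex Models on the Cylinder:\\
Stationarity from the $q$-Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aggarwal, Nicoletti, and Petrov showed that partition functions of a
``queue vertex model'' on the cylinder are stationary for colored stochastic
vertex dynamics, and hence for (1)~the multispecies ASEP; (2)~the colored
$q$-Boson process; (3)~the colored $q$-PushTASEP on the ring. Their proof
rests on the Yang--Baxter equation for the fully fused
$U_q(\widehat{\mathfrak{sl}}_{n+1})$ weights.

We give a short self-contained proof of this theorem, for any number of colors
and arbitrary spin and spectral parameters. It uses neither the Yang--Baxter
equation nor fusion, and the only identity we quote is the $q$-binomial
theorem. We show that each row of the model is conjugate to a ratio
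$G(a)G(c)^{-1}$ of two members of an explicit commuting family. The relation
which exchanges two rows then amounts to cancelling a common factor. The
conjugation also explains why the vertical parameters of the model do not
affect the stationary measures.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background}

This paper concerns stationary measures of colored (multispecies) particle
systems on the ring. The basic example is the multispecies Asymmetric Simple
Exclusion Process (\emph{mASEP}). Its stationary measure was described through
multiline queues by Ferrari--Martin \cite{FM} in the totally asymmetric case,
and by Martin \cite{Mar} in general. The latter work builds on the matrix
product solution of Prolhac--Evans--Mallick \cite{PEM}.
Cantini--de Gier--Wheeler \cite{CGW} and Kuniba--Okado--Scrimshaw \cite{KOS}
obtained the matrix product solution from an \emph{exchange relation} (also
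called the Zamolodchikov--Faddeev relation), which they derived from a
rank-reducing Yang--Baxter equation. Related formulas were found by
Ayyer--Mandelshtam--Martin \cite{AMM} for the colored $q$-Boson process, and by
Ayyer--Martin--Williams \cite{AMW} and Ayyer--Kuniba \cite{AK} for
multispecies PushTASEPs.

\medskip

Aggarwal--Nicoletti--Petrov \cite{ANP} treated all three systems by means of
one object, the \emph{queue vertex model}, in which every row and every column
carries two complex parameters. Their main result is that its partition
functions on the cylinder are stationary. The proof in \cite{ANP} is a brief
graphical argument with a substantial input: the Yang--Baxter equation for the
fully fused stochastic weights, together with the explicit formula for these
weights (Kuniba--Mangazeev--Maruyama--Okado \cite{KMMO}, Bosnjak--Mangazeev
\cite{BM}, Borodin--Wheeler \cite[Appendix~C]{BW}). This equation is continued
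analytically in the spins, and then one occupation number is sent to infinity.
The recent half-line construction of Bufetov--Tian \cite{BT} follows the same
route.

\subsection{Main results and methods}

We prove the main result of \cite{ANP} directly from the definition of the
model. More precisely:
\begin{enumerate}[$\bullet$]
\item The queue vertex model is stationary under the straight and the twisted
cylinder Markov operators, for all values of the parameters
(Theorems~\ref{thm:straight} and~\ref{thm:twisted}). These are Theorems~3.6
and~3.3 of \cite{ANP}.
\item Its normalized partition functions are the stationary distributions of
the mASEP, the colored $q$-Boson process, and the colored $q$-PushTASEP on the
ring (Theorem~\ref{thm:systems}). This contains Propositions~4.5, 5.5,
and~6.5 of \cite{ANP}.
\item For arbitrary rows, the column parameters affect the partition function
only through an explicit factor which is constant on each sector
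(Corollary~\ref{cor:trace}). In \cite[Remarks~4.6 and~5.6]{ANP}, their
cancellation is deduced indirectly, from the uniqueness of stationary
distributions.
\end{enumerate}

View the $n$ columns of the model as queues in tandem. Let $\Delta_m$ be the
operator which serves one customer in queue $m$ and sends it to queue $m-1$;
a customer of color $k$ leaving queue $1$ is recorded by a variable $z_k$. Set
\begin{equation*}
G(w)=(w\Delta_n;q)_\infty\cdots(w\Delta_2;q)_\infty\,(w\Delta_1;q)_\infty .
\end{equation*}
The proof has three steps, each of which is a short computation with
$q$-commuting variables.
\begin{enumerate}[\bf1.]
\item The operators $G(w)$ commute with one another
(Proposition~\ref{prop:commute}).
\item The generating function of a row with parameters $(a,c)$ is
$G(a)G(c)^{-1}$, up to a conjugation which is the same for all rows
(Proposition~\ref{prop:row}).
\item The exchange relation is an equality of two products of such ratios, and
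it holds because the same factors remain on both sides after cancellation
(Proposition~\ref{prop:exchange}).
\end{enumerate}
Stationarity then follows from the cyclicity of the trace. The three steps
treat all colors and all spins at once. In particular, the higher spin case is
not built up from the spin-$\frac12$ one, and no three-vertex identity has to
be checked.

\subsection{Related work}

The closest predecessor of our argument is the work of Kuniba--Okado
\cite{KO} on the $U_q(A_n^{(1)})$ zero range process. Their matrix product
operators are built from the same factors $(w\Delta_m;q)_\infty^{\pm1}$. Up to
conventions, they are the rows of Definition~\ref{def:model} with
$a=b_1=\dots=b_n=1$. In \cite{KO} the exchange relation is proved first, and
commutativity is noted as a corollary. We argue in the opposite direction, and
allow general $a$ and $b_m$.

Several other ingredients are borrowed. For one color, commuting families made
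from $q$-boson hopping operators were studied by Korff \cite{Kor}. Our proof of
commutativity adapts the standard derivation of the quantum pentagon identity
(Faddeev--Volkov \cite{FV}, Faddeev--Kashaev \cite{FK}) from
Sch\"utzenberger's formula \cite{Sch}. Writing a transfer matrix in terms of
two one-parameter operators is familiar from the theory of Baxter operators,
see Derkachov \cite{Der}. The passage from the exchange relation to
stationarity is the usual one \cite{CGW}, \cite{ANP}, \cite{KOS}. To the best
of our knowledge, the conjugation in Step~2 and the cancellation in Step~3 are
new.

\subsection{Outline}

In Section~\ref{sec:model}, we define the queue vertex model and express it
through arrival and service operators. Section~\ref{sec:rows} carries out the
three steps above. In Section~\ref{sec:stationarity}, we deduce stationarity
on the cylinder, and in Section~\ref{sec:systems} we specialize it to the
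three particle systems. The further results of \cite{ANP} on the infinite line
are not the subject of this paper (but see Remark~\ref{rmk:burke}).

\section{Queue vertex model and $q$-commuting operators}
\label{sec:model}

Here we set up the model and the operator notation. Fix the number of colors
$n\ge1$ and $q\in(0,1)$; for $q=0$, see Remark~\ref{rmk:q0}. Bold letters
denote tuples indexed by colors. We write $|\bA|=\sum_kA_k$ and
$A_{[j,n]}=A_j+\dots+A_n$. Let $\be_1,\dots,\be_n$ be the standard basis, and
set $\be_0=0$. Define
\begin{equation*}
[a,c]_r\coloneqq\prod_{i=0}^{r-1}(c-q^ia),\qquad
(a;q)_r\coloneqq[a,1]_r,\qquad
\phi(\bR,\bP)\coloneqq q^{\sum_{i<j}R_iP_j}
\prod_i\frac{(q;q)_{R_i+P_i}}{(q;q)_{R_i}(q;q)_{P_i}}.
\end{equation*}
If $P_i=\infty$, the $i$-th factor in $\phi$ is read as $1/(q;q)_{R_i}$.

\subsection{Vertex weights and partition functions}

\begin{definition}[Queue vertex model \cite{ANP}]
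\label{def:model}
Take a cylinder with columns $m=n,\dots,1$ (from left to right) and rows
$i=1,\dots,N$ (from bottom to top, cyclically). Row $i$ has complex parameters
$(a_i,c_i)$, and column $m$ has complex parameters $(b_m,\beta_m)$. A vertical
edge in column $m$ carries infinitely many arrows of color $m$, and finitely
many arrows of colors greater than $m$. A horizontal edge leaving column $m$
carries finitely many arrows of colors at least $m$.

Consider a vertex in column $m$ and in a row with parameters $(a,c)$. Let
$\bA,\bB,\bC,\bD$ count the arrows at its bottom, left, top, and right edges.
We require that $\bA+\bB=\bC+\bD$, and give the vertex the weight
\begin{equation}
\label{eq:weights}
\beta_m^{|\bD|}\,\frac{[a,c]_{|\bD|}}{[a,c]_{|\bB|}}
\sum_{\substack{\bR+\bP=\bB\\ \bR,\bP\ge0,\ \bP\le\bC}}
[a,b_m]_{|\bR|}\,[b_m,c]_{|\bP|}\,\phi(\bR,\bP)\,\phi(\bD,\bC-\bP).
\end{equation}
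If $c=q^pa$ for some $p\in\mathbb{Z}_{\ge0}$, the least such $p$ is the
\emph{capacity} of the row. In this case each horizontal edge of the row may
carry at most $p$ arrows, so the denominator in \eqref{eq:weights} does not
vanish. A row with $(a,c)=(x,qx)$ is called a \emph{thin row with
parameter}~$x$.

Let $\bV=(\bV(1),\dots,\bV(N))$ with $\bV(i)\in\mathbb{Z}_{\ge0}^n$. The
\emph{partition function} $Z(\bV)$ is the sum of the products of the vertex
weights over all configurations in which no arrows enter from the left, and
$\bV(i)$ exits row $i$ on the right.
\end{definition}

The states $\bV$ with a given total $\sum_i\bV(i)=\bN=(N_1,\dots,N_n)$ form a
\emph{sector}. All our dynamics preserve sectors. We always assume that
$N_k\ge1$ for all $k$; on the other sectors, $Z$ is set to zero in \cite{ANP}.

\begin{remark}[Matching of the parameters]
\label{rmk:dictionary}
The spectral and spin parameters of \cite{ANP} are related to ours by
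\begin{equation*}
a_i=u_is_i^{(h)},\qquad c_i=u_i/s_i^{(h)},\qquad
b_m=s_m^{(v)}v_m,\qquad \beta_m=s_m^{(v)}/v_m.
\end{equation*}
Indeed, for $(s_1,s_2,u)=(s_i^{(h)},s_m^{(v)},u_i/v_m)$ we have
$s_1s_2/u=b_m/c_i$, $s_1u/s_2=a_i/b_m$, $s_1^2=a_i/c_i$, and
$us_2/s_1=c_i\beta_m$. Since $[a,c]_r=c^r(a/c;q)_r$, the weight
$\mathbb{W}^{(-m)}_{s_1,s_2,u}$ of \cite[Definition~2.6]{ANP} equals
\eqref{eq:weights} times $(c_i\beta_m;q)_\infty/(a_i\beta_m;q)_\infty$. This
factor does not depend on the arrows, and we omit it. Up to the resulting
constant, $Z(\bV)$ is the quantity
$\langle\emptyset|\mathfrak{Q}|\bV\rangle$ of \cite{ANP}. Thin rows are the
rows with $s^{(h)}_i=q^{-1/2}$.
\end{remark}

\subsection{The $q$-exponential}

We regard $E(\xi)\coloneqq(\xi;q)_\infty$ as a formal power series in $\xi$. It
satisfies $E(\xi)=(1-\xi)E(q\xi)$ and the $q$-binomial theorem
\cite[(1.3.2)]{GR}:
\begin{equation}
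\label{eq:qbin}
E(a\xi)E(c\xi)^{-1}=\sum_{r\ge0}[a,c]_r\,\frac{\xi^r}{(q;q)_r}.
\end{equation}
Call a sequence $\xi_1,\dots,\xi_l$ \emph{$q$-commuting} if
$\xi_i\xi_j=q\,\xi_j\xi_i$ for all $i<j$. For such a sequence, set
\begin{equation*}
\xi^{(\bD)}\coloneqq
\frac{\xi_l^{D_l}}{(q;q)_{D_l}}\cdots\frac{\xi_1^{D_1}}{(q;q)_{D_1}},
\qquad \xi_{<j}\coloneqq\sum_{i<j}\xi_i,
\qquad \xi_{\ge j}\coloneqq\sum_{i\ge j}\xi_i,
\end{equation*}
and similarly for $\xi_{\le j}$ and $\xi_{>j}$. The pair
$(\xi_{<j},\xi_{\ge j})$ is again $q$-commuting. The next lemma is classical
\cite{Sch}.

\begin{lemma}
\label{lemma:qexp}
For a $q$-commuting sequence $\xi_1,\dots,\xi_l$, we have
\begin{equation}
\label{eq:multinomial}
\xi^{(\bR)}\xi^{(\bP)}=\phi(\bR,\bP)\,\xi^{(\bR+\bP)},\qquad
\frac{(\xi_1+\dots+\xi_l)^r}{(q;q)_r}=\sum_{|\bD|=r}\xi^{(\bD)}.
\end{equation}
For a $q$-commuting pair $(\lambda,\mu)$, we have
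$E(\lambda+\mu)=E(\lambda)E(\mu)$, and consequently
\begin{equation}
\label{eq:ratio}
E(\lambda+q\mu)^{-1}E(\lambda+\mu)=1-\mu,\qquad
E(\lambda+\mu)E(q\lambda+\mu)^{-1}=1-\lambda.
\end{equation}
\end{lemma}
\begin{proof}
The first identity in \eqref{eq:multinomial} follows by reordering the
factors. It gives
\[
\sum_{k\colon D_k\ge1}\xi^{(\bD-\be_k)}\xi_k
=\sum_kq^{D_1+\dots+D_{k-1}}(1-q^{D_k})\,\xi^{(\bD)}
=(1-q^{|\bD|})\,\xi^{(\bD)},
\]
which proves the second one by induction on $r$. Together with
\eqref{eq:qbin} for $(a,c)=(0,1)$, this yields
$E(\lambda+\mu)^{-1}=E(\mu)^{-1}E(\lambda)^{-1}$. To get \eqref{eq:ratio},
factor each $E$ in this way and use $E(\xi)=(1-\xi)E(q\xi)$.
\end{proof}

\subsection{Arrival and service operators}

The vertical edges between two consecutive rows are described by the array
$\bM=(M_{m,k})_{1\le m<k\le n}$, where $M_{m,k}$ is the number of arrows of
color $k$ in column (``queue'') $m$. Our operators act on the row vectors
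$\langle\bM|$, so \emph{in a product, the leftmost factor acts first}. We let
the $M_{m,k}$ be arbitrary integers in order to make the shifts invertible.
We treat $\beta_1,\dots,\beta_n$ as formal variables, and all infinite sums of
operators are power series in them.

Let $t_{m,k}$ increase $M_{m,k}$ by one. For $m<j\le n+1$, let $K_{m,j}$
multiply $\langle\bM|$ by $q^{M_{m,j}+\dots+M_{m,n}}$; in particular,
$K_{m,n+1}=1$. The infinite supply of color $m$ is encoded by the conventions
$t_{m,m}=1$ and $K_{m,m}=0$. Finally, let $t_{0,k}=z_k$ be commuting scalar
variables. Operators with different first indices commute, and
\begin{equation}
\label{eq:tK}
t_{m,k}K_{m,j}=q^{\mathbf{1}_{k\ge j}}K_{m,j}\,t_{m,k}.
\end{equation}
For $1\le m\le k\le n$, define
\begin{equation*}
\partial_{m,k}\coloneqq\beta_m(K_{m,k+1}-K_{m,k})\,t_{m,k}^{-1},\qquad
\gamma_{m,k}\coloneqq\partial_{m,k}\,t_{m-1,k},\qquad
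\Delta_m\coloneqq\sum_{k=m}^n\gamma_{m,k}.
\end{equation*}
In words, if queue $m$ is in the state $\bA$, then $\partial_{m,k}$ removes an
arrow of color $k$ with the weight $\beta_m(1-q^{A_k})q^{A_{[k+1,n]}}$, and
$\gamma_{m,k}$ also passes this arrow to the next queue. The weight vanishes
when $A_k=0$, so these operators preserve the span of the states $\bM\ge0$.

Removing an arrow of color $k$ divides the weights of all smaller colors by
$q$, and does not change the weights of the larger ones. Hence the sequences
$\partial_m=(\partial_{m,k})_k$ and $(\gamma_{m,k})_k$ are $q$-commuting.
Writing $t_m^{\bD}=\prod_kt_{m,k}^{D_k}$, we get from
\eqref{eq:qbin}--\eqref{eq:multinomial} that
\begin{equation}
\label{eq:service}
E(a\Delta_m)E(c\Delta_m)^{-1}
=\sum_{\bD}[a,c]_{|\bD|}\,\partial_m^{(\bD)}\,t_{m-1}^{\bD}.
\end{equation}

The operator $\partial_m^{(\bD)}$ serves the largest color first. It takes
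$\bA\ge0$ to $\bA-\bD$ with the weight $\beta_m^{|\bD|}\phi(\bD,\bA-\bD)$ if
$\bD\le\bA$, and with weight zero otherwise. Therefore, \eqref{eq:weights} is
the $(\bA,\bC)$ matrix element of
\begin{equation}
\label{eq:vertex_op}
\mathscr{W}_m(\bB,\bD)\coloneqq\frac{[a,c]_{|\bD|}}{[a,c]_{|\bB|}}
\sum_{\bR+\bP=\bB}[a,b_m]_{|\bR|}\,[b_m,c]_{|\bP|}\,\phi(\bR,\bP)\;
t_m^{\bR}\,\partial_m^{(\bD)}\,t_m^{\bP}.
\end{equation}
That is, the part $\bR$ of the arrivals joins the queue before the service,
and the part $\bP$ joins after it. Define the \emph{row operators} by
\begin{equation*}
\sQ_{n,\bD}(a,c)\coloneqq\mathscr{W}_n(0,\bD),\qquad
\sQ_{m,\bD}(a,c)\coloneqq\sum_{\bB}\sQ_{m+1,\bB}(a,c)\,\mathscr{W}_m(\bB,\bD),
\end{equation*}
where the sum is restricted to $|\bB|\le p$ if the row has capacity $p$. With
the notation $\Tr U\coloneqq\sum_{\bM\ge0}\langle\bM|U|\bM\rangle$,
Definition~\ref{def:model} becomes
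\begin{equation}
\label{eq:Z_trace}
Z(\bV)=\Tr\bigl(\sQ_{1,\bV(1)}(a_1,c_1)\cdots\sQ_{1,\bV(N)}(a_N,c_N)\bigr).
\end{equation}

A \emph{word of type} $\bN$ is a product of the letters $\partial_{1,k}$ and
$\gamma_{m,k}$, $m\ge2$, in which each $\partial_{1,k}$ occurs exactly $N_k$
times.

\begin{lemma}
\label{lemma:trace}
Let $N_k\ge1$ for all $k$. Only finitely many words of type $\bN$ have a
nonzero diagonal entry, and each of them has degree $N_m+\dots+N_n$ in
$\beta_m$. The trace of a word of type $\bN$ converges absolutely, and is
invariant under cyclic rotations of the word.
\end{lemma}
\begin{proof}
To return to the initial state, each queue must receive as many arrows of each
color as it serves (apart from its own color). Hence for all $m\le k$, the
letter with indices $(m,k)$ occurs exactly $N_k$ times. This gives the first
claim. In particular, the letter with indices $(m,m)$ occurs, and its weight
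is $\beta_mK_{m,m+1}$. All weights are bounded on $\bM\ge0$, and the word moves
$\bM$ by a bounded amount. Thus the diagonal entry at $\bM$ is
$O(q^{\sum_{m,k}M_{m,k}})$. The trace is therefore an absolutely convergent sum
over closed walks in $\{\bM\ge0\}$, and rotating the word only changes the
starting point of each walk.
\end{proof}

Consequently, $\Tr$ is well defined and cyclic on formal linear combinations
of words of type $\bN$, and we may substitute complex numbers for the
$\beta_m$ in the result.

\section{Factorization and exchange of the rows}
\label{sec:rows}

This section is the core of the proof. Set
\begin{equation*}
G_m(w)\coloneqq E(w\Delta_n)\cdots E(w\Delta_{m+1})E(w\Delta_m),\qquad
G_{n+1}(w)\coloneqq1,\qquad G(w)\coloneqq G_1(w).
\end{equation*}
Since $\Delta_m$ involves only the queues $m$ and $m-1$, the operator
$G_{m+2}(w)$ commutes with everything acting on the queues $m,m-1,\ldots,1$.
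The variables $z_k$ enter only through $\Delta_1$.

\subsection{A commuting family}

\begin{proposition}
\label{prop:commute}
For all $m$ and all $x,y\in\mathbb{C}$, we have $G_m(x)G_m(y)=G_m(y)G_m(x)$.
\end{proposition}
\begin{proof}
We use descending induction on $m$. The case $m=n$ is trivial. Let $m<n$, and
abbreviate $K_j=K_{m,j}$ and $\gamma_k=\gamma_{m+1,k}$. By \eqref{eq:tK}, we
have $\Delta_{m+1}K_j=K_j(\gamma_{<j}+q\gamma_{\ge j})$. So the first identity
in \eqref{eq:ratio} gives
\begin{equation}
\label{eq:conj}
E(y\Delta_{m+1})^{-1}K_j\,E(y\Delta_{m+1})=K_j\,(1-y\gamma_{\ge j}).
\end{equation}

Put $\zeta_k=t_{m,k}^{-1}t_{m-1,k}$ and $\zeta_{n+1}=0$. These operators commute
with each other and with all the $\gamma_k$. Summation by parts yields
\begin{equation*}
\Delta_m=\sum_{j=m+1}^{n+1}\theta_j,\qquad
\theta_j\coloneqq\beta_mK_j(\zeta_{j-1}-\zeta_j).
\end{equation*}
For $i<j$, by \eqref{eq:tK} we have
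$K_i(\zeta_{j-1}-\zeta_j)=q(\zeta_{j-1}-\zeta_j)K_i$, while $K_j$ commutes with
$\zeta_{i-1}-\zeta_i$. Hence the sequence $(\theta_j)$ is $q$-commuting. Next,
\eqref{eq:conj} implies that
\begin{equation*}
G_{m+1}(y)^{-1}\Delta_m\,G_{m+1}(y)=\Delta_m-y\kappa,\qquad
\kappa\coloneqq\sum_j\theta_j\gamma_{\ge j}=\sum_k\theta_{\le k}\gamma_k .
\end{equation*}
The pair $(\kappa,\Delta_m)$ is $q$-commuting, because for each $k$,
\begin{equation*}
\theta_{\le k}\gamma_k\,\Delta_m
=\theta_{\le k}(q\theta_{\le k}+\theta_{>k})\gamma_k
=q\,\Delta_m\,\theta_{\le k}\gamma_k .
\end{equation*}
Therefore, by Lemma~\ref{lemma:qexp},
\begin{align*}
G_m(x)G_m(y)
&=G_{m+1}(x)G_{m+1}(y)\,E(x\Delta_m-xy\kappa)\,E(y\Delta_m)\\
&=G_{m+1}(x)G_{m+1}(y)\,E(-xy\kappa)\,E(x\Delta_m)E(y\Delta_m).
\end{align*}
By the induction hypothesis, the last expression is symmetric in $x$ and $y$.
\end{proof}

\subsection{Rows as ratios}

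Define $\Omega_n\coloneqq1$ and
$\Omega_m\coloneqq\Omega_{m+1}G_{m+1}(b_m)^{-1}$. These operators do not depend
on the parameters of the row or on its output.

\begin{proposition}
\label{prop:row}
For all $m$, $\bD$, and $a,c\in\mathbb{C}$, we have
\begin{equation}
\label{eq:row}
\sQ_{m,\bD}(a,c)=[a,c]_{|\bD|}\;\Omega_m\,
G_{m+1}(a)\,\partial_m^{(\bD)}\,G_{m+1}(c)^{-1}\,\Omega_m^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
For $m=n$, this is \eqref{eq:vertex_op}. Let $m<n$, and write $b=b_m$ and
$\Delta=\Delta_{m+1}$. Multiply \eqref{eq:row} for $\sQ_{m+1,\bB}$ by
\eqref{eq:vertex_op} and sum over $\bB$. The factor $[a,c]_{|\bB|}$ cancels,
and $\phi(\bR,\bP)\,\partial_{m+1}^{(\bB)}
=\partial_{m+1}^{(\bR)}\partial_{m+1}^{(\bP)}$ by \eqref{eq:multinomial}. Since
$\Omega_{m+1}$ and $G_{m+2}$ do not involve queue $m$, we obtain
\begin{equation*}
\sQ_{m,\bD}(a,c)=[a,c]_{|\bD|}\;\Omega_{m+1}G_{m+2}(a)\;S\;
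G_{m+2}(c)^{-1}\Omega_{m+1}^{-1},
\end{equation*}
where, by \eqref{eq:service},
\begin{equation}
\label{eq:S}
\begin{split}
S&=\sum_{\bR,\bP}
\Bigl([a,b]_{|\bR|}\,\partial_{m+1}^{(\bR)}t_m^{\bR}\Bigr)\,
\partial_m^{(\bD)}\,
\Bigl([b,c]_{|\bP|}\,\partial_{m+1}^{(\bP)}t_m^{\bP}\Bigr)\\
&=E(a\Delta)\,E(b\Delta)^{-1}\,\partial_m^{(\bD)}\,E(b\Delta)\,E(c\Delta)^{-1}.
\end{split}
\end{equation}
The two outer factors of $S$ complete $G_{m+2}(a)$ and $G_{m+2}(c)^{-1}$ to
$G_{m+1}(a)$ and $G_{m+1}(c)^{-1}$. The product of the three inner factors is
$G_{m+1}(b)^{-1}\partial_m^{(\bD)}G_{m+1}(b)$. By
Proposition~\ref{prop:commute}, we can move $G_{m+1}(b)^{\mp1}$ outwards, which
gives \eqref{eq:row}.

If the row has capacity $p$, the sum in \eqref{eq:S} is restricted to
$|\bR|+|\bP|\le p$, and we must check that this does not change it. In other
words, we need the last line of \eqref{eq:S} to have degree at most $p$ in
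$\beta_{m+1}$. We may assume that $|\bD|\le p$, since otherwise
$[a,c]_{|\bD|}=0$. By \eqref{eq:conj}, the conjugate of each $\partial_{m,k}$ by
$E(b\Delta)$ is affine in $b$, so that line is a polynomial in $b$ of degree at
most $p$. At the $p+1$ distinct points $b=q^ra$, $0\le r\le p$, it equals
$(a\Delta;q)_r\,\partial_m^{(\bD)}\,(b\Delta;q)_{p-r}$, which has degree at most
$p$ in $\beta_{m+1}$. By interpolation, the same holds for all $b$.
\end{proof}

Let us remove the conjugation and set
$\sX_{\bD}(a,c)\coloneqq[a,c]_{|\bD|}\,G_2(a)\,\partial_1^{(\bD)}\,G_2(c)^{-1}$.
By \eqref{eq:service},
\begin{equation}
\label{eq:gen}
\sum_{\bD}\sX_{\bD}(a,c)\,z^{\bD}=G(a)G(c)^{-1}.
\end{equation}

\begin{corollary}
\label{cor:trace}
The partition function converges, and
\begin{equation}
\label{eq:Z_final}
Z(\bV)=\Tr\bigl(\sX_{\bV(1)}(a_1,c_1)\cdots\sX_{\bV(N)}(a_N,c_N)\bigr).
\end{equation}
In particular, it does not depend on $b_1,\dots,b_n$. It equals
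$\prod_m\beta_m^{N_m+\dots+N_n}$ times a homogeneous polynomial of degree
$\sum_kkN_k$ in the row parameters.
\end{corollary}
\begin{proof}
Insert \eqref{eq:row} into \eqref{eq:Z_trace} and use Lemma~\ref{lemma:trace}
to cancel $\Omega_1$. For the homogeneity, note that each letter in
$\sX_{\bD}(a,c)$ comes with one power of $a$ or $c$.
\end{proof}

\subsection{Exchange relation}

Let $\bA\in\mathbb{Z}_{\ge0}^n$ and $k,\ell\in\{0,1,\dots,n\}$. The colored
stochastic higher spin weight $L(\bA,k;\bC,\ell)$ with parameters $(a,c,x)$,
$x\ne c$, vanishes unless $\bC=\bA+\be_k-\be_\ell$. In that case,
\begin{equation}
\label{eq:L}
(c-x)\,L(\bA,k;\bC,\ell)=
\begin{cases}
c-xq^{|\bA|},&k=\ell=0;\\
c-aq^{|\bA|},&k>\ell=0;\\
x\,(q^{A_\ell}-1)\,q^{A_{[\ell+1,n]}},&k<\ell;\\
(aq^{A_\ell}-x)\,q^{A_{[\ell+1,n]}},&k=\ell\ge1;\\
a\,(q^{A_\ell}-1)\,q^{A_{[\ell+1,n]}},&k>\ell\ge1.
\end{cases}
\end{equation}
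For $(a,c)=(us,u/s)$, these are the weights denoted by $L_{s,x/u}$ in
\cite{ANP}; see also \cite[Section~2]{BW}. Their partial sums telescope: for
$1\le j\le n+1$,
\begin{equation}
\label{eq:cumulative}
\sum_{\ell<j}\sum_{\bC}L(\bA,k;\bC,\ell)=\frac{c-w\,q^{A_{[j,n]}}}{c-x},
\qquad
w=\begin{cases}x,&k<j;\\ a,&k\ge j.\end{cases}
\end{equation}
Taking $j=n+1$, we see that the weights sum to one. Let $\bar L$ be obtained
from \eqref{eq:L} by the substitution $(q,a,c,x)\mapsto(q^{-1},c,a,qx)$, where
now $qx\ne a$. For a thin row, abbreviate
$\sX_k(x)\coloneqq\sX_{\be_k}(x,qx)$, $0\le k\le n$.

\begin{proposition}
\label{prop:exchange}
For all $\bC$ and $\ell$, we have
\begin{align}
\label{eq:exchange}
\sum_{\bA,k}\sX_{\bA}(a,c)\,\sX_k(x)\;L(\bA,k;\bC,\ell)
&=\sX_\ell(x)\,\sX_{\bC}(a,c),\\
\label{eq:exchange_bar}
\sum_{\bA,k}\sX_k(x)\,\sX_{\bA}(a,c)\;\bar L(\bA,k;\bC,\ell)
&=\sX_{\bC}(a,c)\,\sX_\ell(x).
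\end{align}
\end{proposition}
\begin{proof}
Fix $1\le j\le n+1$, put $z_0=1$, and define
\begin{equation*}
X_<\coloneqq\sum_{0\le k<j}z_k\sX_k(x),\qquad
X_\ge\coloneqq\sum_{k\ge j}z_k\sX_k(x),\qquad
Y\coloneqq\sum_{\bA}z^{\bA}\sX_{\bA}(a,c).
\end{equation*}
By \eqref{eq:gen}, we have $X\coloneqq X_<+X_\ge=G(x)G(qx)^{-1}$ and
$Y=G(a)G(c)^{-1}$. In particular, $XY=YX$.

Let a tilde denote the substitution $z_k\mapsto qz_k$ for all $k\ge j$. Write
$\Delta_1=\lambda+\mu$, where $\mu=\sum_{k\ge j}\gamma_{1,k}$. Then
$\widetilde G(w)=G_2(w)E(w\lambda+qw\mu)$, and
$X_<=G_2(x)(1-x\lambda)G_2(qx)^{-1}$. The two identities \eqref{eq:ratio} give
\begin{equation*}
\widetilde G(w)^{-1}G(w)=1-w\mu,\qquad X_<=\widetilde G(x)\,G(qx)^{-1}.
\end{equation*}
Hence $X_\ge=X-X_<=-x\,\widetilde G(x)\,\mu\,G(qx)^{-1}$, and for every $w$,
\begin{equation*}
xX_<+wX_\ge=x\,\widetilde G(x)\,(1-w\mu)\,G(qx)^{-1}
=x\,\frac{\widetilde G(x)}{\widetilde G(w)}\cdot\frac{G(w)}{G(qx)}.
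\end{equation*}
The fractions make sense because each of the families $G$ and $\widetilde G$ is
commutative. Taking $w=c$ and $w=a$, we arrive at the key identity
\begin{equation}
\label{eq:key}
(xX_<+cX_\ge)\,Y
=x\,\frac{\widetilde G(x)}{\widetilde G(c)}\cdot\frac{G(a)}{G(qx)}
=\widetilde Y\,(xX_<+aX_\ge).
\end{equation}

Now multiply \eqref{eq:exchange} by $z^{\bC}z_\ell$, which equals $z^{\bA}z_k$
on the left-hand side, and sum over all $\bC$ and all $\ell<j$. The right-hand
side becomes $X_<Y$. By \eqref{eq:cumulative} and \eqref{eq:key}, the left-hand
side becomes
\begin{equation*}
\frac{c\,YX-\widetilde Y(xX_<+aX_\ge)}{c-x}
=\frac{c\,XY-(xX_<+cX_\ge)Y}{c-x}=X_<Y .
\end{equation*}
Taking differences in $j$ and comparing the coefficients of the monomials in
$z$, we get \eqref{eq:exchange}.

For \eqref{eq:exchange_bar}, let a hat denote the substitution inverse to the
tilde. Applied to \eqref{eq:key}, it gives
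$(qxX_<+cX_\ge)\widehat Y=Y(qxX_<+aX_\ge)$. The same summation turns the
left-hand side of \eqref{eq:exchange_bar} into
\begin{equation*}
\frac{a\,XY-(qxX_<+cX_\ge)\widehat Y}{a-qx}
=\frac{a\,YX-Y(qxX_<+aX_\ge)}{a-qx}=YX_<,
\end{equation*}
and we conclude as before.
\end{proof}

\section{Stationarity on the cylinder}
\label{sec:stationarity}

We can now prove the two general stationarity theorems. As in \cite{ANP}, the
Markov operators in this section are formal: their rows sum to one, but their
entries may be complex. We view $Z$ as a row vector indexed by the states of a
sector. The column parameters are arbitrary throughout.

\subsection{Straight cylinder}

Add to the cylinder a thin row with parameter $x$ and index $0$. The states are
now pairs $(k,\bV)$ with $0\le k\le n$. Let $L^{(i)}$ be the matrix which
changes $(k,\bV(i))$ to $(\ell,\bC)$ with the weight $L(\bV(i),k;\bC,\ell)$
having parameters $(a_i,c_i,x)$, and leaves the other rows alone. Define
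$\bar L^{(i)}$ in the same way. The \emph{straight cylinder Markov operator}
and its reversed version are
\begin{equation*}
\mathfrak{S}\coloneqq L^{(N)}\cdots L^{(2)}L^{(1)},\qquad
\bar{\mathfrak{S}}\coloneqq\bar L^{(1)}\bar L^{(2)}\cdots\bar L^{(N)}.
\end{equation*}

\begin{theorem}
\label{thm:straight}
Let $Z$ be the partition function of the queue vertex model with rows
$(x,qx),(a_1,c_1),\dots,(a_N,c_N)$. Then $Z\mathfrak{S}=Z$ and
$Z\bar{\mathfrak{S}}=Z$, for all complex parameters for which the respective
operator is defined.
\end{theorem}
\begin{proof}
By \eqref{eq:Z_final} and cyclicity,
\begin{equation*}
Z(k,\bV)=\Tr\bigl(\sX_k(x)\,\sX_{\bV(1)}\cdots\sX_{\bV(N)}\bigr)
=\Tr\bigl(\sX_{\bV(1)}\cdots\sX_{\bV(N)}\,\sX_k(x)\bigr).
\end{equation*}
By \eqref{eq:exchange}, applying $L^{(N)},\dots,L^{(1)}$ to the second trace
moves the thin factor to the left one step at a time. The result is the first
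trace. By \eqref{eq:exchange_bar}, applying $\bar L^{(1)},\dots,\bar L^{(N)}$
turns the first trace into the second one.
\end{proof}

\subsection{Twisted cylinder}

Now let $N\ge2$ and let all rows be thin, so that the states are
$\eta\in\{0,1,\dots,n\}^N$. Let $\check R^{(i,i+1)}_\tau$ be the matrix which
swaps $\eta_i$ and $\eta_{i+1}$ (indices are taken mod $N$) with the weight
\begin{equation}
\label{eq:R}
\frac{1-\tau}{1-q\tau}\quad\text{if }\eta_i<\eta_{i+1},\qquad
\frac{q(1-\tau)}{1-q\tau}\quad\text{if }\eta_i>\eta_{i+1},
\end{equation}
and keeps the state with the complementary weight. The \emph{twisted cylinder
Markov operator} is
$\mathfrak{T}_\tau\coloneqq\check R_\tau^{(1,2)}\check R_\tau^{(2,3)}\cdots
\check R_\tau^{(N,1)}$.

\begin{theorem}
\label{thm:twisted}
Let $Z$ be the partition function of the queue vertex model with thin rows
having parameters $y,x,\dots,x$, where $x\ne0$ and $x\ne qy$. Then
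$Z\,\mathfrak{T}_{y/x}=Z$.
\end{theorem}
\begin{proof}
For $(a,c)=(y,qy)$ and $\tau=y/x$, the weight $L(\be_h,k;\be_h,k)$ in
\eqref{eq:L} is the weight \eqref{eq:R} of swapping a pair $(h,k)$ of distinct
colors. The only other possible output is $(\be_k,h)$. So \eqref{eq:exchange}
says that $\check R_\tau^{(i,i+1)}$ changes the parameters of the rows $i,i+1$
in \eqref{eq:Z_final} from $(y,x)$ to $(x,y)$. By cyclicity, this also holds for
$i=N$. The $N$ factors of $\mathfrak{T}_\tau$ thus carry the parameter $y$ once
around the ring and back to row $1$.
\end{proof}

By Remark~\ref{rmk:dictionary}, the statement about $\mathfrak{S}$ in
Theorem~\ref{thm:straight} is \cite[Theorem~3.6]{ANP}, and
Theorem~\ref{thm:twisted} with $(y,x)=q^{-1/2}(u_1,u)$ is
\cite[Theorem~3.3]{ANP}.

\begin{remark}[Quarter plane]
\label{rmk:burke}
Proposition~\ref{prop:exchange} can also replace the Yang--Baxter step in the
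colored Burke's theorem of \cite[Section~7]{ANP}. Suppose that, after
rescaling each of the two rows by a constant, the matrices $\sX_k(x)$ and
$\sX_{\bA}(a,c)$ are nonnegative, their sums $X$ and $Y$ (at $z_k\equiv1$) are
stochastic, and $X$ has a unique invariant law $\rho$. Then $XY=YX$ forces
$\rho Y=\rho$. To the edges crossing a finite down-right path, assign the law
$\rho\,(\text{ordered product of their row operators})\,\mathbf{1}$. These laws
are consistent under deleting the first or the last edge, and by
\eqref{eq:exchange} a vertex with the weights $L$ maps the law on one path to
the law on the next. This is the Burke property. The existence of $\rho$ is a
separate question about queues, which we do not address.
\end{remark}

\section{Particle systems on the ring}
\label{sec:systems}

In this section, we obtain the stationary distributions of the three
continuous-time systems by differentiating the theorems of
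Section~\ref{sec:stationarity}. Let $N\ge2$ and $u_1,\dots,u_N>0$. Below, $\bA$
denotes the content of the site under consideration.

\begin{definition}
\label{def:systems}
We consider the following processes, each with a choice of rows $(a_i,c_i)$.
\begin{enumerate}[$\bullet$]
\item \emph{The mASEP}, with $(a_i,c_i)=(1,q)$. The colors $\eta_i$ and
$\eta_{i+1}$ are swapped at rate $1$ if $\eta_i<\eta_{i+1}$, and at rate $q$ if
$\eta_i>\eta_{i+1}$.
\item \emph{The colored $q$-Boson process}, with $(a_i,c_i)=(0,u_i)$. A particle
of color $\ell$ moves from site $i$ to site $i-1$ at rate
$u_i^{-1}(1-q^{A_\ell})q^{A_{[\ell+1,n]}}$.
\item \emph{The colored $q$-PushTASEP} of capacity $p\ge1$, with
$(a_i,c_i)=(u_i,q^pu_i)$. Each site holds at most $p$ particles. A particle of
color $\ell$ becomes active and leaves site $i$ at rate
$u_i^{-1}(q^{-A_\ell}-1)q^{p-A_{[\ell+1,n]}}$. The active particle
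instantaneously visits the sites $i+1,i+2,\dots$. If its color is $k$, then at
each site it passes through with probability $q^{p-A_{[k,n]}}$; or it stops and
activates a particle of color $\ell<k$, with probability
$(q^{-A_\ell}-1)q^{p-A_{[\ell+1,n]}}$; or it stops and ends the update, with
probability $1-q^{p-|\bA|}$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:systems}
Take one of these processes, and a nonempty sector of its state space with all
$N_k\ge1$. For any $b_m\in\mathbb{C}$ and $\beta_m\in\mathbb{C}\setminus\{0\}$,
the sum of $Z$ over the sector is nonzero, and $Z(\bV)/\sum_{\bV'}Z(\bV')$ is
the unique stationary distribution of the process in this sector.
\end{theorem}
\begin{proof}
\textbf{Step 1. Stationarity.}
Suppose that $\pi_\epsilon S_\epsilon=\pi_\epsilon$, where the finite row vector
$\pi_\epsilon$ and the matrix $S_\epsilon$ are differentiable at $\epsilon=0$,
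and that $\Pi=\lim_{r\to\infty}S_0^r$ exists. Differentiating, multiplying by
$\Pi$, and using $S_0\Pi=\Pi$, we get
\begin{equation}
\label{eq:first_order}
\pi_0\,S_0'\,\Pi=0 .
\end{equation}
In each case $\pi_\epsilon$ will be a partition function, which is a polynomial
in $\epsilon$ by Corollary~\ref{cor:trace}.

For the mASEP, apply Theorem~\ref{thm:twisted} with $x=1$ and $y=1-\epsilon$.
Then $S_0=\Pi$ is the identity, and by \eqref{eq:R} the matrix $(1-q)S_0'$ is
the generator.

For the other two processes, apply Theorem~\ref{thm:straight}. Take
$S_\epsilon=\mathfrak{S}$ with $x=-\epsilon$ for the $q$-Boson process. Take
$S_\epsilon=\bar{\mathfrak{S}}$ with $x=q^{p-1}\epsilon$ for the $q$-PushTASEP;
it preserves the constraint $|\bV(i)|\le p$, since
$\bar L(\bA,k;\bA+\be_k,0)=0$ for $|\bA|=p$ and $k\ge1$. Think of row $0$ as a
carrier which goes around the ring. Because $G(0)=1$, we have
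$\pi_0(k,\bV)=\mathbf{1}_{k=0}\,Z(\bV)$. From \eqref{eq:L} we read off the
following.
\begin{enumerate}[$\bullet$]
\item An empty carrier picks up a particle of color $\ell$ at site $i$ with
weight $\epsilon\cdot(\text{the rate in Definition~\ref{def:systems}})
+O(\epsilon^2)$. With the complementary weight, nothing happens.
\item At $\epsilon=0$, a loaded carrier drops its particle at the next site
($q$-Boson), or behaves as the active particle of Definition~\ref{def:systems}
($q$-PushTASEP). In the latter case some site is not full, so in each round the
carrier is unloaded with probability at least $1-q$.
\end{enumerate}
Thus $\Pi$ exists: it runs the carrier until it is empty. By the Leibniz rule,
$S_0'\Pi$ restricted to the states with $k=0$ is the generator of the process.
So \eqref{eq:first_order} says that $Z$ is annihilated by the generator.

\medskip\noindent
\textbf{Step 2. Normalization.}
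By Corollary~\ref{cor:trace}, it is enough to show that $\sum_{\bV}Z(\bV)\ne0$
for $b_m\equiv0$ and one choice of the $\beta_m$.

For the $q$-Boson process, take $\beta_m\equiv1$. Then \eqref{eq:weights} equals
$u_i^{|\bD|}\phi(\bD,\bC-\bB)\mathbf{1}_{\bB\le\bC}\ge0$. The configuration with
$M_{m,k}=N_k$ in which all horizontal arrows lie in the first row has positive
weight.

For thin rows with parameters $x_i>0$, take $\beta_m\equiv-1$. A vertex with
$\bB=\be_k$ and $\bD=\be_\ell$ has weight $1$ if $\ell=0$. If $\ell\ge1$, its
weight is $x_i(1-q^{A_\ell})q^{A_{[\ell+1,n]}}$, $x_iq^{A_{[\ell+1,n]}}$, or $0$,
according to whether $k<\ell$, $k=\ell$, or $k>\ell$. All these weights are
nonnegative. A configuration with $\bM=0$, in which each arrow of color $k$
starts in column $k$ and goes straight to the right, has positive weight. This
settles the mASEP.

Finally, $\sum_{\bV}Z(\bV)$ is the trace of the coefficient of $z^{\bN}$ in
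$\prod_iG(a_i)G(c_i)^{-1}$. Since
$G(u)G(q^pu)^{-1}=\prod_{r=0}^{p-1}G(q^ru)G(q^{r+1}u)^{-1}$, this sum for the
$q$-PushTASEP is the same as for $Np$ thin rows with parameters $q^ru_i$
(cf.~\cite{AK}). Hence it is nonzero, too.

\medskip\noindent
\textbf{Step 3. Uniqueness.}
All three processes are irreducible in a sector. In the mASEP any two neighbors
can swap, and in the $q$-Boson process any particle can jump. In the
$q$-PushTASEP, any particle can trade places with a vacancy or with a particle
of smaller color at any other site.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:trace}, multiplying all row parameters by a common
nonzero constant does not change the normalized partition functions. So
Theorem~\ref{thm:systems} and Remark~\ref{rmk:dictionary} give
\cite[Propositions~4.5 and~6.5]{ANP}. The $q$-Boson weights of
\cite[Proposition~5.5]{ANP}, obtained there as a limit, are
\eqref{eq:weights} with $(a,c)=(0,u_i)$, $\beta_m=y_m$, and
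$b_m=(s_m^{(v)})^2/y_m$. The gauge transformed mASEP weights of
\cite[Proposition~4.9]{ANP} correspond to $\beta_m=-1/v_m$.
\end{remark}

\begin{remark}[The case $q=0$]
\label{rmk:q0}
The bound in the proof of Lemma~\ref{lemma:trace} is uniform for $q$ near $0$,
and the coefficients of the words in \eqref{eq:row} are continuous at $q=0$.
Hence \eqref{eq:Z_final} and the stationarity relations extend to $q=0$ whenever
the vertex weights and the transition weights involved are continuous there.
This includes the mASEP and the $q$-Boson process, for which the positive
configurations in Step~2 remain positive at $q=0$.
\end{remark}

\end{document}
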